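\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\title{Automorphic equivalence in the bulk\\
without differentiability of the ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bulk adiabatic theorem of Moon and Ogata assumes a gap and, in addition,
a bound on the derivative of the ground state along the path. We prove that
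for spin chains the second assumption can be dropped. In any dimension we
replace it by a covering condition which is necessary and sufficient. In
dimension two and higher it cannot be dropped: we construct an analytic path
of finite range interactions with a unique, uniformly gapped ground state
which the spectral flow does not transport.
\end{abstract}

\section{Introduction}

The quasi-adiabatic continuation of Hastings and Wen \cite{HW} turns a gapped
path of Hamiltonians into a quasi-local flow, the spectral flow, which carries
the ground state along the path. In \cite{BMNS} and \cite{NSY} this was proved
under a uniform gap for the finite volume Hamiltonians. Moon and Ogata
\cite{MO} replaced that condition by a gap in the bulk. Becker, Teufel and
Wesle \cite{BTW} extended their theorem to fermions, to super-polynomially
decaying interactions, and to ground states which are only locally unique.
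One use of the bulk theorem is to show that the indices of symmetry protected
topological phases are constant along gapped paths \cite{MO}, \cite{O}.

Both \cite{MO} and \cite{BTW} need a further hypothesis. The ground state
$\vp_s$ has to be differentiable in $s$, with a derivative which is bounded on
a space of well localized observables. In a finite system this follows from
the gap. In an infinite system it is an assumption about the very state that
one wishes to construct.

In this paper we decide, for spin systems with finite range interactions,
whether this hypothesis is needed. It is superfluous in one dimension, and it
is not superfluous in any higher dimension, even when the ground state is
unique. We also give a necessary and sufficient condition, valid in all
dimensions, which involves no derivative of the state.

The proof in \cite{MO} differentiates the state from the start, so we need a
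different beginning. We compare two ground states directly, through their
overlap on a box of radius $N$. Unless the overlap is small, their local
expectations differ by $O(|s-t|)+O(e^{-cN})$. It remains to count how many
almost orthogonal states the path visits at scale $N$. On a chain the area law
and a swap identity control this number. In the plane it can be exponential in
$N$.

We now fix the setting, which is that of \cite{MO}. Let $\A$ be the
quasi-local algebra over $\Z^\nu$ with one-site algebra $\mathrm M_d$, and let
$\A_X$ be the subalgebra of $X\subset\Z^\nu$. Put
$\Lambda_n=[-n,n]^\nu\cap\Z^\nu$ for $n\ge1$, and let
$\E_n:\A\to\A_{\Lambda_n}$ be the trace preserving conditional expectation.
A uniformly bounded finite range interaction $\Psi$ generates a dynamics whose
generator $\delta_\Psi$ is the closure of $A\mapsto i\sum_X[\Psi(X),A]$ on
local observables. A state $\vp$ is a ground state if
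$-i\vp(A^*\delta_\Psi(A))\ge0$ for all local $A$. In its GNS representation
the dynamics is then implemented by a bulk Hamiltonian $H\ge0$ which
annihilates the GNS vector \cite{BR}. For a path $\Phi(s)$ of interactions we
write $\tau_s^u$ for the dynamics at time $u$.

\begin{assum}\label{ass}
The interactions $\Phi(s)$ and the states $\vp_s$, $s\in[0,1]$, satisfy the
following for some $R,J,\gamma>0$.
\begin{description}
\item[(i)] $\Phi(X;s)=0$ if $\operatorname{diam}X\ge R$. Each $\Phi(X;\cdot)$
is $C^1$, the derivatives $\dot\Phi(X;\cdot)$ form an equicontinuous family,
and $\|\Phi(X;s)\|,\|\dot\Phi(X;s)\|\le J$.
\item[(ii)] $\vp_s$ is a ground state of $\Phi(s)$. Its bulk Hamiltonian $H_s$
has spectrum in $\{0\}\cup[2\gamma,\infty)$, and $\ker H_s$ is spanned by the
GNS vector $\Omega_s$.
\item[(iii)] $s\mapsto\vp_s$ is weak$^*$ continuous.
\end{description}
\end{assum}

Condition (i) restates (i)--(iv) of \cite[Assumption 1.2]{MO}. Conditions (v)
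and (vi) there, a unique ground state and a uniform gap, imply our (ii) and
(iii). Indeed, a unique ground state is pure, so that $\ker H_s$ is one
dimensional, and every cluster point of $\vp_t$ as $t\to s$ is a ground state
of $\Phi(s)$. The last condition of \cite{MO}, which we do not assume, reads:
\begin{description}
\item[(vii)] For some $0<\beta<1$ and $C$, the function $\vp_s(A)$ is
differentiable and $|\dot\vp_s(A)|\le C\|A\|_\zeta$ whenever
$\|A\|_\zeta:=\|A\|+\sup_Ne^{N^\beta}\|A-\E_NA\|$ is finite.
\end{description}

Let $\omega_\gamma$ be the weight function of \cite{NSY}, \cite{MO}. It is even
and nonnegative, has integral one and finite moments, and its Fourier
transform is supported in $[-\gamma,\gamma]$. For finite $\Lambda$, let
$\tau_{s,\Lambda}$ be the dynamics of
$H_\Lambda(s)=\sum_{X\subset\Lambda}\Phi(X;s)$, and define $U_\Lambda$ by
\[
-i\dot U_\Lambda=D_\Lambda U_\Lambda,\quad U_\Lambda(0)=1,\qquad
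D_\Lambda(s)=\int du\,\omega_\gamma(u)\int_0^u dy\,
\tau^y_{s,\Lambda}\big(\dot H_\Lambda(s)\big).
\]
The spectral flow is $\alpha_s(A)=\lim_\Lambda U_\Lambda(s)^*AU_\Lambda(s)$.
Theorem 1.3 of \cite{MO} says that (i)--(vii) there imply
$\vp_s=\vp_0\circ\alpha_s$.

\begin{defn}
Let $\rho^s_N$ be the density matrix of $\vp_s$ on $\Lambda_N$, and put
\[
F_N(s,t):=\Tr\big((\rho^s_N)^{1/2}(\rho^t_N)^{1/2}\big).
\]
For $0<\eta<1$, let $M_\eta(N)$ be the least number of sets covering $[0,1]$
such that $F_N(s,t)\ge\eta$ whenever $s$ and $t$ lie in the same set. We also
put $\|A\|_*:=\|A\|+\sup_NN^{\nu+2}\|A-\E_NA\|$.
\end{defn}

\begin{thm}\label{crit}
There are $c_0,C_0>0$, depending only on $\nu,R,J,\gamma$, such that under
Assumption \ref{ass} the following are equivalent.
\begin{description}
\item[(a)] $\vp_s=\vp_0\circ\alpha_s$ for all $s\in[0,1]$.
\item[(b)] $\liminf_{N\to\infty}N^{-1}\log M_\eta(N)<c_0$ for some
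$0<\eta<1$.
\item[(c)] If $\|A\|_*<\infty$, then $\vp_s(A)$ is differentiable and
$|\dot\vp_s(A)|\le C_0\|A\|_*$.
\end{description}
When they hold,
\begin{equation}\label{lip}
|\vp_s(A)-\vp_t(A)|\le C_0\,n^\nu|s-t|\,\|A\|,\qquad A\in\A_{\Lambda_n}.
\end{equation}
\end{thm}

The Powers--St{\o}rmer inequality \cite{PS} gives
\begin{equation}\label{ps}
2-2F_N(s,t)=\|(\rho^s_N)^{1/2}-(\rho^t_N)^{1/2}\|_2^2
\le\|\rho^s_N-\rho^t_N\|_1 .
\end{equation}
Hence (b) follows from any estimate
$\|\rho^s_N-\rho^t_N\|_1\le e^{o(N)}|s-t|^\theta$ with $\theta>0$. In
particular it follows from (vii), and from the polynomial bound on
$\dot\vp_s$ assumed in \cite{BTW}. Conversely, (c) implies (vii).

Our main theorem says that on a chain nothing has to be checked.

\begin{thm}\label{chain}
Let $\nu=1$. Under Assumption \ref{ass}, statements (a), (b) and (c) hold. In
particular, Theorem 1.3 of \cite{MO} holds for $\nu=1$ without condition
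(vii).
\end{thm}

De Roeck, Fraas and Carvalho \cite{DFC} proved that every gapped ground state
of a chain is the image of a product state under a quasi-local automorphism.
Their automorphism is not constructed from a path, whereas $\alpha_s$ inherits
the symmetries of $\Phi$. Since (c) supplies (vii), Theorems 1.4 and 1.5 of
\cite{MO} give the following.

\begin{cor}
Let $\nu=1$, and let $\Phi(s)$ satisfy (i) and have unique ground states with a
uniform bulk gap. If the $\Phi(s)$ are time reversal invariant, or reflection
invariant, then the corresponding $\Z_2$-index of Ogata is constant along the
path.
\end{cor}

The restriction to $\nu=1$ is necessary.

\begin{thm}\label{counter}
Let $\nu\ge2$ and $d=3$. There is a path $\Phi(s)$, real analytic in $s$ and
satisfying (i), such that each $\Phi(s)$ has exactly one ground state $\vp_s$,
Assumption \ref{ass} holds with $\gamma=1/8$, and
\[
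\vp_s\ne\vp_0\circ\alpha_s\quad\text{for all sufficiently small }s>0 .
\]
Moreover $\log M_\eta(N)=O(N)$ for every $\eta$, so the bound $c_0$ in (b)
cannot be replaced by $\infty$.
\end{thm}

In this example each row of spins moves $m$ times as fast as the row below it.
The idea comes from models with an exponential $U(1)$ symmetry, where Hu and
Lian \cite{HL} found symmetry breaking without Goldstone modes in mean field
theory. We use an elliptic curve in place of the circle. The states of the
example are product states, so we do not claim that they lie in different
phases. The example is not translation invariant, and we leave the translation
invariant case for $\nu\ge2$ open. We do not treat the fermionic and infinite
range interactions of \cite{BTW}, but Theorem \ref{counter} shows that their
hypothesis on $\dot\vp_s$ cannot be omitted either.

The three theorems are proved in Sections \ref{s2}--\ref{s5}. Two technical
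lemmas are postponed to Section \ref{s6}.

\section{Proof of Theorem \ref{crit}}\label{s2}

In this section $C$ denotes constants depending only on $\nu,R,J,\gamma$. We
use the following locality estimates.

\begin{lem}\label{loc}
Assume (i), and let $A\in\A_{\Lambda_n}$ with $\|A\|\le1$.
\begin{enumerate}
\item There is $v>0$, depending only on $\nu,R,J$, such that
$\|\tau_s^u(A)-\E_N\tau_s^u(A)\|\le Cn^\nu e^{v|u|-(N-n)}$ for $N\ge n$.
\item If $\Psi$ has range less than $R$ and
$\|\Psi\|:=\sup_X\|\Psi(X)\|<\infty$, then $\tau_s^u(A)$ lies in the domain of
$\delta_\Psi$, and $\|\delta_\Psi\tau_s^u(A)\|\le C\|\Psi\|(n+|u|)^\nu$.
\item We have $\|\tau_s^u(A)-\tau_t^u(A)\|\le C|s-t||u|(n+|u|)^\nu$, and, in
norm,
\[
\partial_s\tau_s^u(A)=\int_0^u dy\,
\tau_s^{u-y}\delta_{\dot\Phi(s)}\tau_s^y(A).
\]
\item We have $\|\alpha_s(A)-\alpha_t(A)\|\le Cn^\nu|s-t|$.
\item The element $B_s=\alpha_s^{-1}(A)$ satisfies $\|B_s\|_*<\infty$. It is
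norm differentiable, with
\[
\dot B_s=\int du\,\omega_\gamma(u)\int_0^u dy\,
\tau_s^y\delta_{\dot\Phi(s)}\tau_s^{-y}(B_s).
\]
\end{enumerate}
The bounds hold with the same constants around any other center.
\end{lem}

We regard $\xi_s:=(\rho^s_N)^{1/2}$ as a unit vector in the Hilbert--Schmidt
space. Then $\langle\xi_s,\xi_t\rangle=F_N(s,t)$, and
$\langle\xi_s,B\xi_s\rangle=\vp_s(B)$ for $B\in\A_{\Lambda_N}$. Put
\[
f_N(u):=Z_N^{-1}\omega_\gamma(u)e^{-u^2/2N},\qquad
X_s:=\E_N\int du\,f_N(u)\,\tau_s^u(A),
\]
where $Z_N$ normalizes the integral of $f_N$ to one. Since $Z_N\ge Z_1>0$, we
have $f_N\le C\omega_\gamma$. Also $f_N\to\omega_\gamma$ pointwise.

\begin{prop}\label{key}
There is $c_0>0$, depending only on $\nu,R,J,\gamma$, such that for
$A=A^*\in\A_{\Lambda_n}$ with $\|A\|\le1$ and $N\ge2n$,
\begin{equation}\label{keyid}
\big|F_N(s,t)\big(\vp_t(A)-\vp_s(A)\big)
-\langle\xi_s,(X_t-X_s)\xi_t\rangle\big|\le Ce^{-c_0N}.
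\end{equation}
Furthermore, $\|X_t-X_s\|\le Cn^\nu|s-t|$.
\end{prop}

\begin{proof}
Let $\tilde X_s=\int du\,f_N(u)\tau_s^u(A)$ and
$\hat f_N(E)=\int du\,f_N(u)e^{iuE}$. The function $\hat f_N$ is $Z_N^{-1}$
times the convolution of $\hat\omega_\gamma$ with a centered Gaussian density
of variance $1/N$. So $\hat f_N(0)=1$, and
$|\hat f_N(E)|\le Ce^{-\gamma^2N/2}$ for $E\ge2\gamma$. In the GNS
representation $\tilde X_s\Omega_s=\hat f_N(H_s)A\Omega_s$, and (ii) gives
\[
\|(\tilde X_s-\vp_s(A))\Omega_s\|\le Ce^{-\gamma^2N/2}.
\]
Next we split the integral at $|u|=N/4v$. Using Lemma \ref{loc}.1 for small
$|u|$ and the Gaussian factor for large $|u|$, we get
\[
\|\tilde X_s-X_s\|\le CN^\nu e^{-N/4}+Ce^{-N/32v^2}.
\]
Therefore $\|(X_s-\vp_s(A))\xi_s\|_2\le Ce^{-c_0N}$ for a suitable $c_0$ and
all $s$. In $\langle\xi_s,(X_t-X_s)\xi_t\rangle$, let $X_t$ act on $\xi_t$ and
let the self-adjoint $X_s$ act on $\xi_s$. This gives (\ref{keyid}). The last
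claim follows from Lemma \ref{loc}.3 and $f_N\le C\omega_\gamma$.
\end{proof}

We now prove the theorem. If (a) holds, Lemma \ref{loc}.4 gives
$\|\rho^s_N-\rho^t_N\|_1\le CN^\nu|s-t|$. If (c) holds, the same is true with
$N^{\nu+2}$ in place of $N^\nu$. In both cases $M_\eta(N)$ is polynomially
bounded by (\ref{ps}), and (b) follows.

Assume (b). Fix $s<t$, and a cover by $M=M_\eta(N)$ sets as in the definition.
By (iii) we may take the sets closed. Put $s_0=s$. As long as $s_j<t$, let
$s_{j+1}$ be the largest point of $[s_j,t]$ which lies in a common set with
$s_j$. One of the sets contains a sequence decreasing strictly to $s_j$, and
hence contains $s_j$, so $s_{j+1}>s_j$. By maximality no set is used twice.
Thus $t$ is reached in at most $M$ steps. Applying Proposition \ref{key} to
each step, we obtain
\[
|\vp_t(A)-\vp_s(A)|\le C\eta^{-1}\big(n^\nu(t-s)+M_\eta(N)e^{-c_0N}\big).
\]
By (b) the last term tends to zero along a sequence of $N$. This proves
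(\ref{lip}) with the constant $C/\eta$.

Next fix $s$ and a local $A=A^*$. Let $t\to s$, and choose
$N=\lceil|t-s|^{-1/(2\nu)}\rceil$. By the bound just proved and (\ref{ps}),
$\|\xi_t-\xi_s\|_2\to0$ and $F_N(s,t)\to1$. Also $e^{-c_0N}=o(|t-s|)$. By Lemma
\ref{loc}.3 and dominated convergence,
\[
\frac{X_t-X_s}{t-s}\to\int du\,\omega_\gamma(u)\,\partial_s\tau_s^u(A)
\]
in norm. We divide (\ref{keyid}) by $t-s$ and use $\vp_s\circ\tau_s^u=\vp_s$.
It follows that $\vp_s(A)$ is differentiable, with
\begin{equation}\label{der}
\dot\vp_s(A)=\int du\,\omega_\gamma(u)\int_0^u dy\,
\vp_s\big(\delta_{\dot\Phi(s)}\tau_s^y(A)\big).
\end{equation}
By linearity this holds for all local $A$. With Lemma \ref{loc}.2 it gives
(\ref{lip}) with a constant independent of $\eta$.

If $\|A\|_*<\infty$, write $A=\sum_nA_n$ with $A_1=\E_1A$ and
$A_n=(\E_n-\E_{n-1})A$. Then $\|A_n\|\le Cn^{-\nu-2}\|A\|_*$. By (\ref{lip})
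the series $\sum_n\vp_s(A_n)$ may be differentiated term by term, which proves
(c). By Lemma \ref{loc}.2 and the closedness of $\delta_{\dot\Phi(s)}$,
formula (\ref{der}) holds for $A$ as well.

The last step is the one in \cite[Section 2]{MO}. For $B_s$ as in Lemma
\ref{loc}.5,
\[
\frac d{ds}\vp_s(B_s)=\dot\vp_s(B_s)+\vp_s(\dot B_s)
=\int du\,\omega_\gamma(u)\int_0^u dy\,
\vp_s\big(\delta_{\dot\Phi(s)}(\tau_s^y+\tau_s^{-y})(B_s)\big).
\]
The inner integral is odd in $u$ and $\omega_\gamma$ is even, so this vanishes.
Hence $\vp_s\circ\alpha_s^{-1}=\vp_0$, which is (a). \qed

\section{Proof of Theorem \ref{chain}}\label{s3}

In this section $\nu=1$. We use Hastings' area law \cite{Ha} in its infinite
volume form \cite{Ma}, \cite{U}; see also \cite[Section 4]{DFC}. It states that
a ground state as in (ii), for a uniformly bounded finite range interaction on
$\Z$, has bounded entropy on finite intervals. Since
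$\Tr\rho^2\ge e^{\Tr\rho\log\rho}$, it gives
\begin{equation}\label{area}
\inf_N\Tr(\rho^s_N)^2>0\qquad\text{for each }s\in[0,1].
\end{equation}
We will not need any uniformity in $s$.

The next lemma says that the overlap on an interval is decided near its two
ends.

\begin{lem}\label{swap}
For each $p>0$ there are $\ell\in\mathbb N$ and $\ve>0$ with the following
property. Let $N\ge1$ and $B=\{x\in\Z:\big||x|-N\big|\le\ell\}$. If
\[
\Tr(\rho^s_N)^2\ge p,\qquad N|s-t|\le\ve,\qquad
\|(\vp_s-\vp_t)|_{\A_B}\|\le\ve,
\]
then $F_N(s,t)\ge p/2$.
\end{lem}

\begin{proof}
We regard $\A\otimes\A$ as a chain with one-site dimension $d^2$. Let $S$ be
the self-adjoint unitary which exchanges the two copies on $\Lambda_N$, and put
\[
Y_t:=S\int du\,\omega_\gamma(u)\,(\tau_s^u\otimes\tau_t^u)(S).
\]
By (ii), $\int du\,\omega_\gamma(u)\,e^{iuH_s}\otimes e^{iuH_t}$ is the
projection onto $\Omega_s\otimes\Omega_t$ (compare \cite[Lemma 3.2]{MO}).
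Therefore
\begin{equation}\label{sw}
(\vp_s\otimes\vp_t)(Y_t)=\big((\vp_s\otimes\vp_t)(S)\big)^2
=\big(\Tr\rho^s_N\rho^t_N\big)^2 .
\end{equation}
Lemma \ref{loc}.3 for the doubled chain gives $\|Y_t-Y_s\|\le CN|s-t|$.

We claim that $Y_s$ is localized near $\pm N$. Let
$\hat\tau=\tau_s\otimes\tau_s$, with interaction
$\hat\Phi=\Phi(s)\otimes1+1\otimes\Phi(s)$. The unitary
$\Gamma_u=S\hat\tau^u(S)$ solves
\[
\partial_u\Gamma_u=i\Gamma_u\hat\tau^u(V),\quad\Gamma_0=1,\qquad
V=\sum_X\big(S\hat\Phi(X)S-\hat\Phi(X)\big).
\]
The term $\hat\Phi(X)$ commutes with $S$ unless $X$ meets both $\Lambda_N$ and
its complement. So $V$ is a sum of boundedly many bounded terms, located within
distance $R$ of $\pm N$. Choose $T$ with
$\int_{|u|>T}\omega_\gamma\le p^2/16$. By Lemma \ref{loc}.1 there is $\ell$,
independent of $s$ and $N$, such that for $|u|\le T$ the element
$\hat\tau^u(V)$ is within $p^2/(16T)$ of its conditional expectation onto
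$\A_B\otimes\A_B$. Using this conditional expectation in the differential
equation, we get unitaries $\tilde\Gamma_u\in\A_B\otimes\A_B$ with
$\|\Gamma_u-\tilde\Gamma_u\|\le p^2/16$. Hence $Y_s$ is within $p^2/8$ of the
contraction
$\int_{|u|\le T}du\,\omega_\gamma(u)\tilde\Gamma_u\in\A_B\otimes\A_B$.

Comparing (\ref{sw}) with the same identity for $t=s$, we obtain
\[
\big(\Tr\rho^s_N\rho^t_N\big)^2\ge p^2-p^2/4-(C+1)\ve\ge p^2/4
\]
for small $\ve$. Finally $F_N(s,t)\ge\Tr\rho^s_N\rho^t_N$, because
$\rho^{1/2}\ge\rho$ for density matrices.
\end{proof}

Call a closed subinterval of $[0,1]$ \emph{regular} if (\ref{lip}) holds on it
with the constant $C_0$. The proof in Section \ref{s2} shows that a subinterval
on which (b) holds is regular. Let $Z$ be the closed set of points which have
no regular neighborhood in $[0,1]$. The constant $C_0$ is fixed and $\vp_s$ is
continuous, so every closed interval whose interior misses $Z$ is regular. It
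suffices to show that $Z$ is empty, since (\ref{lip}) and (\ref{ps}) imply (b).

Suppose that $Z\ne\emptyset$. The sets
$Z_p=\{s:\Tr(\rho^s_N)^2\ge p\text{ for all }N\}$ are closed, and by
(\ref{area}) the sets $Z_{1/j}$, $j\in\mathbb N$, cover $[0,1]$. By Baire's
theorem applied to $Z$, there are $p\in(0,1]$ and a closed interval $I$, which
is a neighborhood in $[0,1]$ of some point of $Z$, such that
$Z\cap I\subset Z_p$.

Take $\ell$ and $\ve$ from Lemma \ref{swap} for $p/2$. Divide $I$ into $O(N)$
closed intervals $I'$ of length at most $N^{-1}\min(\ve,p/(4C_0))$. If $I'$
misses $Z$, then it is regular, and $F_N\ge p/4$ on $I'\times I'$ by
(\ref{ps}).

If $I'$ meets $Z$, let $s\in I'$, and let $s'$ be a nearest point of
$Z\cap I'$. The interval between them is regular, so
$\|\rho^s_N-\rho^{s'}_N\|_1\le p/4$, and thus $\Tr(\rho^s_N)^2\ge p/2$. As
$|B|\le4\ell+2$, the state space of $\A_B$ is covered by sets of diameter $\ve$
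whose number is bounded independently of $N$. By Lemma \ref{swap}, $I'$ is then
covered by boundedly many sets on which $F_N\ge p/4$.

Thus $M_{p/4}(N)=O(N)$ on $I$. So $I$ is regular, which contradicts the choice
of $I$. \qed

\section{Proof of Theorem \ref{counter}}\label{s4}

We identify points of $\mathbb P^2$ with rank one projections on $\C^3$. Let
$\mathbb T=\C/(\Z+i\Z)$, and let $|z|\le1$ denote the flat distance from $z$ to
$0$. Let $p:\mathbb T\to\mathbb P^2$ be the Weierstrass embedding. There is
$\kappa\ge1$ with
\[
\kappa^{-1}|z-z'|\le\|p(z)-p(z')\|\le\kappa|z-z'| .
\]
Fix an integer $m\ge20\kappa^2$, and put
$G=\{(p(z),p(mz)):z\in\mathbb T\}$. For $r\ge2$, let
$\mathcal K\subset(\C^3)^{\otimes r}\otimes(\C^3)^{\otimes r}$ be the span of
the ranges of $p(z)^{\otimes r}\otimes p(mz)^{\otimes r}$, $z\in\mathbb T$. Let
$h$ be the projection onto $\mathcal K^\perp$.

\begin{lem}\label{block}
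The following hold if $r$ is large enough.
\begin{enumerate}
\item For $u,u'\in\mathbb P^2$, we have
$h\,(u^{\otimes r}\otimes u'^{\otimes r})=0$ if and only if $(u,u')\in G$.
\item Let $z\in\mathbb T$. Let $q_j$ act on the $j$-th factor, as $1-p(z)$ for
$j\le r$ and as $1-p(mz)$ for $j>r$. Put $P=\prod_j(1-q_j)$ and
$Q=q_1\prod_{j>1}(1-q_j)$. Then
\begin{equation}\label{Q}
Q\le\frac1{50r}(1-P)+3h .
\end{equation}
\end{enumerate}
\end{lem}

Fix such an $r$. Consider the quadrant
$\{(x,k):x,k\ge0\}\subset\Z^2\subset\Z^\nu$. We call $k$ the row of $(x,k)$.
The interaction $\Phi(s)$ consists of the following projections.
\begin{itemize}
\item For each $y=(x,k)$ in the quadrant, a copy $h_y=h_{x,k}$ of $h$ on
$B_y=\{x,\dots,x+r-1\}\times\{k,k+1\}$. The first $r$ factors are placed on row
$k$, beginning at $y$.
\item For each $x\ge0$, the projection $b_x=1-p(s)$ at the site $(x,0)$.
\item The projection $1-p(0)$ at each site outside the quadrant.
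\end{itemize}
Only the $b_x$ depend on $s$, and (i) holds. Let $\vp_s$ be the pure product
state given by $p(m^ks)$ on row $k$ of the quadrant and by $p(0)$ elsewhere.
It vanishes on every term of $\Phi(s)$, so it is a ground state. Clearly (iii)
holds. In Section \ref{s5} we prove the following.

\begin{prop}\label{uniq}
The state $\vp_s$ is the only ground state of $\Phi(s)$.
\end{prop}

We prove the gap by a variant of the martingale method \cite{N}. Let $q_y$ be
the projection orthogonal to the one-site state of $\vp_s$ at $y$. Vectors
$\psi=A\Omega_s$ with $A$ local form a core for $H_s$, and on them $H_s$ is the
sum of the terms of $\Phi(s)$. Order the sites lexicographically, and put
\[
\psi_y=q_y\prod_{y'>y}(1-q_{y'})\psi .
\]
These vectors are orthogonal, and their sum is
$\psi-\langle\Omega_s,\psi\rangle\Omega_s$. If $y$ is outside the quadrant,
then $q_y$ is a term of $\Phi(s)$ and
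$\|\psi_y\|^2\le\langle\psi,q_y\psi\rangle$.

If $y$ is in the quadrant, it is the first site of $B_y$. Hence $\psi_y=Q\phi$,
where $\phi=\prod_{y'>y,\,y'\notin B_y}(1-q_{y'})\psi$ and $P,Q$ act on $B_y$.
Decomposing $(1-P)\phi$ according to the last excited site of $B_y$, we get
$\|(1-P)\phi\|^2\le\sum_{y'\in B_y}\|\psi_{y'}\|^2$. Also
$\|h_y\phi\|\le\|h_y\psi\|$. Each site belongs to at most $2r$ blocks, so
(\ref{Q}) gives
\[
\sum_y\|\psi_y\|^2\le\frac1{25}\sum_y\|\psi_y\|^2+3\langle\psi,H_s\psi\rangle .
\]
Thus $H_s\ge\frac14(1-|\Omega_s\rangle\langle\Omega_s|)$, which is (ii) with
$\gamma=1/8$.

For $0<s\le1/2$, choose $k\ge0$ with $1/(2m)<m^ks\le1/2$. Let $A$ be $p(0)$ at
the site $(0,k)$. Then
\[
\vp_0(A)-\vp_s(A)=\|p(0)-p(m^ks)\|^2\ge(2m\kappa)^{-2}.
\]
On the other hand, $|\vp_0(\alpha_s(A))-\vp_0(A)|\le Cs$ by Lemma \ref{loc}.4,
with $C$ independent of $k$. So $\vp_s\ne\vp_0\circ\alpha_s$ for small $s>0$.
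Finally $\|\rho^s_N-\rho^t_N\|_1\le CN^2m^N|s-t|$, and (\ref{ps}) gives
$\log M_\eta(N)=O(N)$. \qed

\section{Proof of Proposition \ref{uniq}}\label{s5}

Fix $s$, and let $\mu$ be any ground state of $\Phi(s)$, with GNS vector
$\Omega$. Constants may now depend on $m$ and $r$. If
$\Theta(X)=\sum_jA_j^*XA_j$ with finitely many local $A_j$, the ground state
condition gives
\begin{equation}\label{var}
\sum_g\mu\big(\Theta(g)-\Theta(1)g\big)\ge0,
\end{equation}
where $g$ runs over the terms of $\Phi(s)$. Taking for $\Theta$ the map which
resets one site to $p(0)$, we see that each site outside the quadrant is in the
state $p(0)$. From now on we work in the quadrant.

The \emph{corner} of $h_{x,k}$ is $(x,k)$, and that of $b_x$ is $(x,0)$. Let
$T_L=\{(x,k):x+k<L\}$. A term meets $T_L$ exactly when its corner lies in
$T_L$. Let $E(L)$ be the sum of $\mu(g)$ over these terms. We first show that
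$E(L)$ grows slowly, and then that it vanishes.

Vectors in $\mathcal K$ are symmetric within each row. So the transposition
$\pi$ of a site $y$ and its right neighbor satisfies
$\|(1-\pi)\Omega\|\le2\|h_y\Omega\|$. A permutation of $\ell$ consecutive sites
of a row is a product of at most $\ell^2/2$ such transpositions. Hence
\begin{equation}\label{perm}
\|(1-\pi)\Omega\|\le\ell^2\max_y\|h_y\Omega\|,
\end{equation}
where $y$ runs over these sites. By averaging, (\ref{perm}) also holds if $\pi$
is the projection onto their symmetric subspace. We will also use that
\begin{equation}\label{cut}
\mu(Y)\le\|\Pi Y\Pi\|+2\|(1-\Pi)\Omega\|
\end{equation}
for $0\le Y\le1$ and any projection $\Pi$.

\begin{lem}\label{slow}
$E(L)=O(L^\ve)$ for every $\ve>0$.
\end{lem}

\begin{proof}
We measure $\mu$ just inside the boundary of a triangle, and then refill the
triangle with a product state which fits the outcome. Let $L_0$ be large and
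$w=\lceil(\log L_0)^2\rceil$. For $L\in[L_0,2L_0]$ put
\[
\lambda_k^2=\sum_{x:\,|x+k-L|\le2w}\mu(h_{x,k}),\qquad
\ve_k=L^{-1}+w^2(\lambda_k+\lambda_{k+1}).
\]
By averaging over $L$, we can choose $L$ such that
$\sum_k\lambda_k^2\le CwE(3L_0)/L_0$. Put $K=L-w$ and
$k_0=\lceil\log L\rceil$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sume}
\sum_{k\le K}\ve_k\le Cw^3\big(1+E(3L_0)^{1/2}\big).
\end{equation}
For $k\le K$, let $I_k$ be the last $w$ sites of row $k$ inside $T_L$, and let
$O_k$ be the first $w$ sites of row $k$ outside $T_L$.

\emph{Step 1: the measurement.} Let $du$ be the invariant probability measure
on $\mathbb P^2$, and let $D_w=\binom{w+2}2$. By Schur's lemma,
$D_w\int du\,u^{\otimes w}$ is the projection onto the symmetric subspace. Call
it $\Sigma_k$ when it acts on $I_k$. Then
\[
\mathsf M_k(du)=(D_wu^{\otimes w}+1-\Sigma_k)\,du
\]
is a positive operator valued measure on $I_k$ of total mass $1$. For a bounded
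function $X(\mathbf u)$ of $\mathbf u=(u_0,\dots,u_K)$, whose values are
observables outside $T_L$, put
\[
\langle X\rangle=\mu\Big(\int\prod_{k\le K}\mathsf M_k(du_k)\,
X(\mathbf u)\Big).
\]
This functional is positive, and it agrees with $\mu$ on constant functions.

Let $\Delta_k\le1$ be the distance from $(u_k,u_{k+1})$ to $G$, measured by the
larger of the two operator norms. We claim that for each fixed $\theta'>0$,
\begin{equation}\label{def}
\langle\ind[\Delta_k>\theta']\rangle\le C\ve_k,\qquad k<K,
\end{equation}
with $C$ depending on $\theta'$. The left side is at most
$\mu(Y)+\mu(1-\Sigma_k)+\mu(1-\Sigma_{k+1})$, where
\[
Y=D_w^2\int_{\Delta_k>\theta'}du_k\,du_{k+1}\,
u_k^{\otimes w}\otimes u_{k+1}^{\otimes w}\le1 .
\]
The last two terms are bounded by (\ref{perm}). Let $\Pi$ be the product of
$1-h_y$ over at least $w/r-2$ disjoint blocks in $I_k\cup I_{k+1}$. Then
$\|(1-\Pi)\Omega\|\le\lambda_k$. By Lemma \ref{block}.1 and compactness, there
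is $c>0$ with
\[
\|\Pi Y\Pi\|\le\Tr\Pi Y\le D_w^2(1-c)^{w/r-2}\le C/L .
\]
Now (\ref{cut}) proves (\ref{def}).

\emph{Step 2: an exact orbit near the outcome.} For $k_0\le k\le K$, let
$p(\zeta_k)$ be a point of $p(\mathbb T)$ nearest to $u_k$. For $k<k_0$, put
$\zeta_k=m^ks$. Put $z_k=m^{k-K}\zeta_K$ for $k\ge K$. For $k<K$, let $z_k$ be
a solution of $mz_k=z_{k+1}$ nearest to $\zeta_k$. We make all choices
measurably. Then $z_{k+1}=mz_k$ for all $k$, and for $k<K$,
\[
|z_k-\zeta_k|=\frac1m|z_{k+1}-m\zeta_k|
\le\frac1m\big(|z_{k+1}-\zeta_{k+1}|+|\zeta_{k+1}-m\zeta_k|\big).
\]
Since $\zeta_{k+1}=m\zeta_k$ for $k\le k_0-2$, this gives
\begin{equation}\label{pin}
|z_0-s|\le m^{-k_0}\le L^{-1}.
\end{equation}
For $k_0\le k<K$ we have $\|u_k-p(\zeta_k)\|\le\Delta_k$ and
$|\zeta_{k+1}-m\zeta_k|\le C\Delta_k$. Therefore
\[
\|u_k-p(z_k)\|\le C_1\sum_{j=k}^{K-1}m^{k-j}\Delta_j
\]
for a constant $C_1$. Put $\theta=1/(100r)$ and $\theta'=\theta/(16C_1)$. Let
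$\beta_k$ be the indicator function of $\|u_k-p(z_k)\|>\theta/4$. From
$\Delta_j\le\theta'+\ind[\Delta_j>\theta']$ we get
$\beta_k\le C\sum_{j=k}^{K-1}m^{k-j}\ind[\Delta_j>\theta']$. By (\ref{def}),
\begin{equation}\label{beta}
\sum_{k_0\le k<K}\langle\beta_k\rangle\le C\sum_{k\le K}\ve_k .
\end{equation}

\emph{Step 3: the outcome predicts the outside roughly.} For $y$ in row $k$,
let $q_y=1-p(z_k)$ at $y$. This depends on $\mathbf u$. Put
$\bar q_k=w^{-1}\sum_{y\in O_k}q_y$, and let $\chi_k$ be the spectral
projection of $\bar q_k$ for $(\theta,1]$. We claim that
\begin{equation}\label{chi}
\langle\chi_k(1-\beta_k)\rangle\le C\ve_k,\qquad k_0\le k<K .
\end{equation}
The argument is of the postselection type \cite{CKR}. We apply (\ref{cut}) and
(\ref{perm}), with $\Pi$ the symmetric projection on $I_k\cup O_k$. It commutes
with $\mathsf M_j$ for $j\ne k$, and $\Pi\le\Sigma_k$. So it suffices to bound,
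for each $\mathbf u$ with $\beta_k=0$,
\[
D_w\|\Pi(u_k^{\otimes w}\otimes\chi_k)\Pi\|
\le D_wD_{2w}\int_{\mathbb P^2}dt\,(\Tr tu_k)^w\,\Tr(t^{\otimes w}\chi_k).
\]
If $\|t-u_k\|>\theta/4$, then $\Tr tu_k\le1-\theta^2/16$. Otherwise
$\|t-p(z_k)\|\le\theta/2$. In that case $w\bar q_k$ is binomial in the state
$t^{\otimes w}$, with mean at most $w\theta/2$, and Hoeffding's inequality
gives $\Tr(t^{\otimes w}\chi_k)\le e^{-w\theta^2/2}$. So the right side is at
most $C/L$, which proves (\ref{chi}). Together with (\ref{beta}), and
$\langle\chi_k\rangle\le1$ for the remaining $k$, we obtain
\begin{equation}\label{sumchi}
\sum_{k\le K}\langle\chi_k\rangle\le k_0+1+C\sum_{k\le K}\ve_k .
\end{equation}

\emph{Step 4: the outcome predicts the outside accurately.} Let
$a_k=\langle\bar q_k\rangle$. For $k<K$, let $y$ be the first site of $O_k$, so
that $B_y\subset O_k\cup O_{k+1}$. By (\ref{Q}) with $z=z_k$,
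\[
q_y\le\frac1{50r}\sum_{y'\in B_y}q_{y'}+3h_y
+\sum_{y'\in B_y\setminus\{y\}}q_yq_{y'} .
\]
Apply $\langle\cdot\rangle$, and average each monomial in the $q$'s over the
permutations of $O_k$ and of $O_{k+1}$. These permutations commute with the
measurement, so by (\ref{perm}) the error is at most $C\ve_k$. A single
$q_{y'}$ in row $k'$ becomes $\bar q_{k'}$. A product $q_yq_{y'}$ becomes an
operator bounded by $\bar q_k\bar q_{k'}\le\theta\bar q_k+\chi_{k'}$. As
$2r\theta=1/50$ and $\mu(h_y)\le\ve_k$, we obtain
\[
a_k\le\frac2{50}a_k+\frac1{50}a_{k+1}
+C\big(\langle\chi_k\rangle+\langle\chi_{k+1}\rangle+\ve_k\big).
\]
Summing over $k<K$, and using $a_K\le1$, (\ref{sumchi}) and (\ref{sume}), we
get
\begin{equation}\label{suma}
\sum_{k\le K}a_k\le Cw^3\big(1+E(3L_0)^{1/2}\big).
\end{equation}

\emph{Step 5: refilling.} Let $\Theta$ be the unital completely positive map on
$T_L$ which performs the measurement and then puts each site of $T_L$ in row
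$k$ into the state $p(z_k)$. By (\ref{var}), $E(L)$ is at most the sum of
$\mu(\Theta(g))$ over the terms meeting $T_L$.

By (\ref{pin}) the terms $b_x$ contribute at most $C$. For the others we use
$h_y\le\sum_{y'\in B_y}q_{y'}$, which gives
\[
\mu(\Theta(h_y))\le\sum_{y'\in B_y\setminus T_L}\langle q_{y'}\rangle .
\]
Thus blocks inside $T_L$ contribute nothing. The blocks crossing the boundary,
with corner in a row $k<K$, contribute at most $Cw\sum_ka_k$ in total. There
are at most $rw$ other crossing blocks. By (\ref{suma}),
\[
E(L_0)\le E(L)\le C(\log L_0)^8\big(1+E(3L_0)^{1/2}\big).
\]
So $E(L)=O(L^a)$ with $a>0$ implies $E(L)=O(L^{2a/3})$. We start from the
trivial bound with $a=2$ and iterate.
\end{proof}

\begin{lem}\label{zero}
$\mu(g)=0$ for every term $g$.
\end{lem}

\begin{proof}
We discard the first $n$ columns, shift the lower rows to the left, and fill
the vacancy by approximate cloning. The cloning map is a form of Werner's
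\cite{W}. Fix $n$, on which constants may now depend. For large $L$ put
$w=\lceil L^{1/10}\rceil$. By Lemma \ref{slow}, $E(3L)=O(L^{1/100})$. So by
averaging we find integers $K\in[L^{1/20},2L^{1/20}]$ and $X\in[L/2,L]$ such
that
\[
\sigma:=\sum_{x\le2L}\mu(h_{x,K})\to0,\qquad
\lambda:=\max_g\|g\Omega\|=O(L^{-2/5}).
\]
Here the maximum is over the terms with corner in
$[X-w,X+2nw]\times[0,K]$. Note that $K/w\to0$ and $Kw^2\lambda\to0$.

Consider one row $k\le K$. For $1\le j\le w$, let $U_j$ be the unitary which
permutes the sites $0\le x<X+jn$ cyclically by $n$ steps to the left. It moves
the first $n$ sites to the segment $S_j=[X+(j-1)n,X+jn)$. Let $e_{ab}$ be
matrix units on the first $n$ sites, and put
\[
A^{(k)}_{ab}=\frac1w\sum_{j=1}^wU_je_{ab},\qquad
W_k=\sum_{a,b}A^{(k)*}_{ab}A^{(k)}_{ab}
=\frac1{w^2}\sum_{j,j'}\Tr_{[0,n)}(U_{j'}^*U_j).
\]
For $j=j'$ the partial trace is $3^n$. For $j<j'$, the unitary $U_{j'}^*U_j$
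cyclically permutes the segments $[0,n),S_{j+1},\dots,S_{j'}$, and its partial
trace cyclically permutes $S_{j+1},\dots,S_{j'}$. The case $j>j'$ is the
adjoint. So $W_k$ is supported in $[X,X+nw)$ and $0\le W_k\le1+3^n/w$. By
(\ref{perm}), $\|(W_k-1)\Omega\|\le C(w^{-1}+w^2\lambda)$.

Let $\Theta$ have the Kraus operators $\prod_{k\le K}A^{(k)}_{a_kb_k}$, and put
$W=\Theta(1)=\prod_{k\le K}W_k$. For large $L$, every product of distinct $W_k$
has norm at most $2$. Therefore
\begin{equation}\label{W}
\|(W-1)\Omega\|\le CK(w^{-1}+w^2\lambda)\to0 .
\end{equation}
Only the terms $g$ with corner $(x,k)$, $x<X+nw$, $k\le K$, contribute to
(\ref{var}). We divide them into three classes.

First let $x\le X-n-r$ and $k<K$. Then $\Theta(g)=Wg'$, where $g'$ is the term
$g$ translated by $n$ steps to the right. The sum over $x$ telescopes, and this
class contributes at most
\[
-\sum_{g:\ x<n,\ k<K}\mu(Wg)+CK\lambda .
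\]

Next let $x\le X-n-r$ and $k=K$. Then $\Theta(g)=Wg'$, where now only the part
of $g$ in row $K$ is translated. Both $g$ and $g'$ commute with $W$, so
$\mu(\Theta(g)-Wg)\le2\mu(g')$. The projection $g'$ is conjugate to $g$ by a
permutation of the sites $[x,x+n+r)$ of row $K$. By (\ref{perm}),
$\mu(g')\le C\sum_{x\le x'<x+n+r}\mu(h_{x',K})$. So this class contributes at
most $C\sigma$.

Finally let $X-n-r<x<X+nw$. There are at most $CKw$ such terms, and
$|\mu(Wg)|\le2\lambda$ for each. Let $A$ be the product of the Kraus operators
of the one or two rows $k'\le K$ which $g$ meets. The other rows give a
commuting factor of norm at most $2$, so
$\mu(\Theta(g))\le2\sum_A\|gA\Omega\|^2$, a sum of boundedly many terms.

Expand $A$ as an average over the indices $j$ of its rows. For all but a
fraction $C/w$ of the indices, the segments $S_j$ miss the support of $g$. For
these, $g$ can be moved to the right of the factors $U_je_{ab}$, where it
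becomes an operator $g''$ obtained by translating each row of $g$ by $0$ or $n$
steps. By (\ref{perm}), $\|g''\Omega\|\le C\lambda$. Hence
$\|gA\Omega\|\le C(w^{-1}+\lambda)$, and this class contributes at most
$C(K/w+Kw\lambda)$.

Altogether (\ref{var}) gives
\[
\sum_{g:\ x<n,\ k<K}\mu(Wg)\le C(\sigma+K/w+Kw\lambda)\to0 .
\]
Each summand is nonnegative, since $W$ and $g$ are positive and commute. For
fixed $g$ it tends to $\mu(g)$, by (\ref{W}). So $\mu(g)=0$ whenever $x<n$, and
$n$ was arbitrary.
\end{proof}

We can now finish the proof. Since $\mu(b_x)=0$, each site of row $0$ is in the
state $p(s)$. Suppose that each site of row $k$ is in the state $p(m^ks)$. Then
this row is in a pure state, and it factorizes from the rest. By Lemma
\ref{zero} and (\ref{perm}), $\pi\Omega=\Omega$ for every finite permutation
$\pi$ of row $k+1$.

By St{\o}rmer's theorem \cite{St}, a permutation invariant state of
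$\bigotimes_{\mathbb N}\mathrm M_3$ is an integral of product states
$\rho^{\otimes\infty}$. Apply this to row $k+1$. A transposition has
expectation $\Tr\rho^2$ in $\rho^{\otimes\infty}$, so almost every $\rho$ is
pure. Now $\mu(h_{0,k})=0$ and Lemma \ref{block}.1 force $\rho=p(m^{k+1}s)$
almost surely. By induction, $\mu$ and $\vp_s$ have the same pure state at
every site. Hence $\mu=\vp_s$. \qed

\section{Technical Lemmas}\label{s6}

\subsection{Proof of Lemma \ref{loc}}

Part 1 is the Lieb--Robinson bound in the form of \cite[Lemma 4.1]{MO}; see
\cite{NSY}. Part 5 is contained in parts 1 and 6 of \cite[Lemma 2.1]{MO}, which
are proved in Section 4 of that paper from the conditions on $\Phi$ alone.

For part 2, let $B=\tau_s^u(A)$. By part 1 there is $N_0\le C(n+|u|)$ such that
$\|B-\E_NB\|\le Ce^{-N/2}$ for $N\ge N_0$. For $Y\in\A_{\Lambda_N}$ we have
$\|\delta_\Psi(Y)\|\le C\|\Psi\|N^\nu\|Y\|$. Apply $\delta_\Psi$ to
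\[
B=\E_{N_0}B+\sum_{N\ge N_0}(\E_{N+1}-\E_N)B .
\]
The resulting series converges absolutely, with the stated bound, and
$\delta_\Psi$ is closed. The convergence is locally uniform in $u$, so
$\delta_\Psi\tau_s^u(A)$ is continuous in $u$.

For part 3 we use Duhamel's formula
\[
\tau_t^u(A)-\tau_s^u(A)=\int_0^u dy\,
\tau_t^{u-y}\delta_{\Phi(t)-\Phi(s)}\tau_s^y(A).
\]
With part 2 it gives the bound, and hence $\tau_t^u\to\tau_s^u$ strongly as
$t\to s$. By (i), $\|(\Phi(t)-\Phi(s))/(t-s)-\dot\Phi(s)\|\to0$. So the formula
for the derivative follows from part 2 and dominated convergence.

For part 4, note that
$\partial_s(U_\Lambda^*AU_\Lambda)=-iU_\Lambda^*[D_\Lambda,A]U_\Lambda$, and
\[
[D_\Lambda(s),A]=\int du\,\omega_\gamma(u)\int_0^u dy\,
\tau^y_{s,\Lambda}\big([\dot H_\Lambda(s),\tau^{-y}_{s,\Lambda}(A)]\big).
\]
By part 2 for the interaction restricted to $\Lambda$, this has norm at most
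$Cn^\nu$. We integrate in $s$ and let $\Lambda\to\Z^\nu$. Finally, condition
(i) is unchanged by translations, so the center plays no role. \qed

\subsection{Proof of Lemma \ref{block}}

The set $G$ is a compact complex submanifold of
$\mathbb P^2\times\mathbb P^2$, hence a smooth algebraic curve. By Serre's
theorem \cite[Theorem II.5.17]{Har}, its ideal sheaf twisted by
$\mathcal O(r_0,r_0)$ is generated by global sections for some $r_0\ge1$. Let
$\mathcal I$ be the space of polynomials of bidegree $(r_0,r_0)$ vanishing on
$G$. Thus the common zero set of $\mathcal I$ is $G$, and the differentials of
its elements span the conormal space at each point of $G$. Let $r\ge2r_0$.

If $(u,u')\notin G$, some element of $\mathcal I$ does not vanish there.
Multiplying by linear forms, we get a polynomial of bidegree $(r,r)$ with the
same property. It defines a linear functional which vanishes on $\mathcal K$
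but not on the range of $u^{\otimes r}\otimes u'^{\otimes r}$. This proves
part 1.

For part 2, let $v,v'$ be unit vectors in the ranges of $p(z),p(mz)$. We use
the coordinates $(v+a,v'+a')$ with $a\perp v$ and $a'\perp v'$. The tangent
line of $G$ at the origin is spanned by a vector $(t,t')$ with
$\|t\|\le\kappa$ and $\|t'\|\ge m/\kappa$. So for each unit vector $e\perp v$
there is $e'\perp v'$ with $\|e'\|\le\kappa^2/m\le1/20$ and
$\langle e,t\rangle=\langle e',t'\rangle$. Hence there is $f\in\mathcal I$ of
the form
\[
f(v+a,v'+a')=\langle e,a\rangle-\langle e',a'\rangle
+\sum_{\substack{j,j'\le r_0\\ j+j'\ge2}}
f_{jj'}(a^{\otimes j}\otimes a'^{\otimes j'}),
\]
with linear functionals $f_{jj'}$. By compactness of $G$, we can choose $f$ so
that their norms are bounded uniformly in $z$ and $e$. The bound does not
depend on $r$.

Let $\psi\in\mathcal K$. Let
$\psi_{jj'}\in(v^\perp)^{\otimes j}\otimes(v'^\perp)^{\otimes j'}$ be its
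component in which exactly the first $j$ factors of the first group and the
first $j'$ factors of the second group are excited. Then
$\|Q\psi\|=\|\psi_{10}\|$. By symmetry, for $j+j'\ge1$,
\[
\binom rj\binom r{j'}\|\psi_{jj'}\|^2\le\|(1-P)\psi\|^2 .
\]
The vectors $\psi=(v+a)^{\otimes r}\otimes(v'+a')^{\otimes r}$ which come from
points of $G$ span $\mathcal K$, and for them
$\psi_{jj'}=a^{\otimes j}\otimes a'^{\otimes j'}$. By linearity,
\[
\langle e,\psi_{10}\rangle=\langle e',\psi_{01}\rangle
-\sum f_{jj'}(\psi_{jj'})\qquad\text{for all }\psi\in\mathcal K .
\]
In the last sum $\binom rj\binom r{j'}\ge\binom r2$. Taking the supremum over
$e$, we find that for large $r$,
\[
\|Q\psi\|\le\Big(\frac1{20\sqrt r}+\frac Cr\Big)\|(1-P)\psi\|
\le\frac1{10\sqrt r}\|(1-P)\psi\| .
\]
For an arbitrary vector $\phi$, apply this to $\psi=(1-h)\phi$. It gives
\[
\|Q\phi\|\le\frac1{10\sqrt r}\|(1-P)\phi\|+\frac{11}{10}\|h\phi\| .
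\]
Squaring, we obtain (\ref{Q}). \qed

\end{document}
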